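\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Collisionally stable chiral superfluid order in the $F$-band of a bipartite optical square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bosons in the $F$-band of a deep bipartite square optical lattice form a chiral condensate that is protected against band relaxation. We treat the continuum many-body Hamiltonian with all Bloch bands retained. When the $S$-orbits of the shallow wells are resonant with the $F$-orbits of the deep wells, a sign property of the third order anharmonic level shifts closes every decay channel involving up to any prescribed number of atoms. At fixed particle number the band lifetime is then infinite, and exact excited eigenstates carry the chiral order. For exponentially many atoms, the condensate keeps its band and its chirality for longer than any power of the tunneling time. The same holds for every odd oscillator shell, and hence in arbitrarily high bands. The results are asymptotic in the lattice depth.
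\end{abstract}

\maketitle

Orbital degeneracy underlies many kinds of order in solids, and optical lattices allow one to study it with bosons \cite{Li:16}. The atoms must then be held in an excited band, because Feynman's no-node theorem makes their ground state positive \cite{Wu:09}. Isacsson and Girvin \cite{Isa:05} and Liu and Wu \cite{Liu:06} predicted that repulsive bosons in degenerate $P$-orbits choose complex superpositions, which break time reversal symmetry. Condensates were subsequently produced in the $P$-band of a bipartite square lattice \cite{Wir:11} and, by \"Olschl\"ager, Wirth, and Hemmerich, in its $F$-band \cite{Oel:11}. There, coherence lasted about 10 ms, and the complex phase was inferred from a mean field argument. For the $P$-band, the phase has since been observed by interference \cite{Koc:15}, and the order has been studied in Gross--Pitaevskii and tight-binding models \cite{Cai:11,Oel:13,Heb:13}. All these condensates decay by collisions that transfer atoms to other bands \cite{Koc:16}. Anharmonicity is known to detune the binary decay of the $P$-band \cite{Isa:05,Col:10}, leaving processes with three or more atoms \cite{Isa:05}. Dynamical instabilities \cite{Mar:11,Xu:13}, decay rates \cite{Pau:13}, and a partial protection by destructive interference \cite{Nus:20} have also been analyzed. To our knowledge, neither the chiral order of an excited band condensate nor its stability has been derived rigorously from the continuum many-body Hamiltonian.

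In this article we derive both for the lattice of Ref.~\cite{Oel:11}, in two dimensions and at large depth. The main new step extends the anharmonicity argument of Ref.~\cite{Isa:05} from two atoms to any fixed number, and from the $P$-band to all odd shells. We exhibit a combination of the first three orders of the level energies that vanishes on the condensate orbits and is positive on all others. An operator inequality then replaces the mean field argument for the complex phase, and a barrier estimate shows that its sign persists.

For balanced beams the lattice potential is $-V_0(\cos^2x+\cos^2y+2\cos\theta\cos x\cos y)$, with lengths in units of $\lambda/2\pi$. We measure energies in units of $V_0$ and times in units of $\hbar/V_0$. Up to a constant and a shift of the origin, one atom is described by
\begin{equation}
H_1=-h^2\nabla^2+\sin^2x+\sin^2y-2c\cos x\cos y,\qquad h=\sqrt{E_{\rm rec}/V_0},\quad c=|\cos\theta| ,
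\end{equation}
where $E_{\rm rec}$ is the recoil energy. The wells lie at $\pi(m,m')$ and are deep for even $m+m'$. We take $L\times L$ wells with periodic boundary conditions, with $L$ a multiple of four.

Fix an odd integer $n$ and let $0<c<nh$. The $F$-band is the case $n=3$. Local orbits are the Dirichlet eigenfunctions of $H_1$ on the square $|x|,|y|<7\pi/8$ around a well. Let $f_x$ and $f_y$ be the real orbits of a deep well that tend to the oscillator states $\psi_{[n,0]}$ and $\psi_{[0,n]}$ as $h\to0$, and let $\mu$ be their energy. Let $s$ be the lowest orbit of a shallow well, with energy $\mu+\delta$. The projector onto the three bands formed by these orbits is $P_1$. For $N$ bosons we set $P=P_1^{\otimes N}$ and
\begin{equation}
H=\sum_i(H_1^{(i)}-\mu)+\sum_{i<j}w(\mathbf r_i-\mathbf r_j),\qquad w(\mathbf r)=\frac{2\pi U}{h}\,w_1(\mathbf r/h).
\end{equation}
Here $w_1\ge0$ is bounded and radial, is supported in the unit disk, and has integral one. The range $h$ is much shorter than the oscillator length $\sqrt h$, and $U$ is asymptotically the collision energy of two atoms in an $S$-orbit. The filling per unit cell is $\nu=2N/L^2$, and the tunneling scale will turn out to be
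\begin{equation}
t_0=\frac{4}{\sqrt\pi}\sqrt{\frac{8^n}{n!}}\;h^{(1-n)/2}e^{-2/h}.
\end{equation}
Below we construct orthonormal wave functions $\Psi_+$ and $\Psi_-=\Psi_+^*$ in the range of $P_1$, which have the staggered structure proposed in Ref.~\cite{Oel:11}. Their occupation numbers $N_\pm$ define the order parameter $\chi=N_+-N_-$, which is odd under time reversal. Throughout, $C$ and $\kappa$ denote positive constants that depend only on $n$, $w_1$, and the number $\Lambda$ below.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $n$, $w_1$, $\Lambda\ge1$, and an integer $K\ge1$. For all sufficiently small $h$ the following holds whenever}
\begin{equation}\label{hyp}
|\delta|\le\Lambda t_0,\qquad t_0/\Lambda\le U\nu\le\Lambda t_0,\qquad N,L\le e^{1/(20h)} .
\end{equation}
\emph{Put $\tau_K=\infty$ if $N\le K$ and $\tau_K=e^{K/h}$ otherwise, and let $\psi(\tau)=e^{-iH\tau}\Psi_+^{\otimes N}$.}

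\emph{(i) For $|\tau|\le\tau_K$ we have $\|(1-P)e^{-iH\tau}P\|\le e^{-1/h}$.}

\emph{(ii) For $|\tau|\le\tau_K$ the state $\psi(\tau)$ obeys $\langle N-|\chi|\rangle\le CL^4$. If $N\le K$, this bound also holds in an exact normalized eigenstate $\phi$ of $H$ with $\|(1-P)\phi\|\le e^{-1/h}$.}

\emph{(iii) If $N\ge L^{10}h^{-4}$, then $\psi(\tau)$ obeys $\langle N-N_+\rangle\le CL^4$ for $|\tau|\le e^{K/h}$.}
\medskip

Since $K$ is arbitrary, these times exceed any power of the tunneling time $1/t_0$. For $N\gg L^4$, part (ii) says that almost all atoms occupy $\Psi_+$ or almost all occupy $\Psi_-$. Part (iii) says that the initial choice is retained.

We use three standard results of semiclassical spectral theory \cite{Hel:84,Sim:83,Out:87}, in the form that admits a term of order $h$ in the potential \cite{Lud:13,Kle:20}. Let $\gamma=c/h$ and $\varphi=2-\cos x-\cos y$, in coordinates centered at a well. Upper signs refer to deep wells and lower signs to shallow wells.

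(a) Below any fixed multiple of $h$, the Bloch bands lie exponentially close to the local levels, with one band per level. The levels are given to all orders in $h$ by perturbation theory about the oscillator.

(b) For every $\eta>0$, these orbits and their gradients are $O(e^{-(\varphi-\eta)/h})$ for $|x|,|y|\le6\pi/7$.

(c) Near the segment $0\le x\le\pi/2$, $y=0$, the orbits $f_x$ (with $k=n$) and $s$ (with $k=0$) have differentiable WKB expansions
\begin{equation}\label{wkb}
\sqrt{\frac{2^k}{\pi\,k!\,h^{k+1}}}\,[\alpha+O(h)]\,e^{-\varphi/h},\qquad
\left[2\nabla\varphi\cdot\nabla+\nabla^2\varphi\mp2\gamma\cos x\cos y\right]\alpha=(2k+2\mp2\gamma)\,\alpha ,
\end{equation}
where $\alpha$ is smooth and $\alpha(x,0)\simeq x^k$ as $x\to0$.

These estimates are uniform for bounded $\gamma$. Indeed, $\gamma$ enters as a bounded coefficient and cancels from the leading energy denominators within a well. In particular, $f_x$ is separated from the other levels of its parity by at least a constant times $h^2$, as Eq.~(\ref{levels}) shows.

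We begin with the level energies. In a deep well the potential is $-2c+v(x)+v(y)+B$, where
\[
v(x)=\sin^2x+2c(1-\cos x)=(1+c)x^2-\tfrac13(1+\tfrac c4)x^4+\dots,\qquad B=-2c(1-\cos x)(1-\cos y).
\]
A shallow well is obtained by $c\to-c$. Since $c=O(h)$, the levels of $v$ are
\[
e_j(c)=h(2j+1)\Big(1+\frac c2-\frac{c^2}8\Big)-\frac{h^2}4(2j^2+2j+1)\Big(1-\frac{3c}4\Big)-\frac{h^3}{16}(2j^3+3j^2+3j+1)+O(h^4).
\]
The first two terms are the harmonic energy and the first order quartic shift. The third is that of the Mathieu equation \cite{DLMF}. The coupling $B\simeq-\frac c2x^2y^2$ is of order $h^3$. Levels $e_j+e_l$ that are not related by $j\leftrightarrow l$ differ by at least a constant times $h^2$, so the second order effect of $B$ is $O(h^4)$. First order degenerate perturbation theory gives
\begin{equation}\label{levels}
E_{jl}=\mp2c+e_j(\pm c)+e_l(\pm c)\mp\frac{ch^2}8\big[(2j+1)(2l+1)+\sigma\big]+O(h^4).
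\end{equation}
Here $\sigma=0$ unless $|j-l|=2$. The pair with indices $\{j,j+2\}$ splits into two levels with $|\sigma|=(j+1)(j+2)$ and opposite signs of $\sigma$. In particular,
\[
\delta=4c-2nh-(n+2)ch+\tfrac12n(n+1)h^2+O(h^3).
\]
This is continuous in $c$ and changes sign. The first condition in (\ref{hyp}) can therefore be met, and it implies $c=\frac n2h+\frac n8h^2+O(h^3)$.

Define $\Sigma_r=j^r+l^r-n^r$ in a deep well and $\Sigma_r=j^r+l^r$ in a shallow well. In Eq.~(\ref{levels}) we subtract the resonant level of the same well, which cancels the term $\mp2c$, and then insert $c$. The result is
\begin{gather}
E_{jl}-\mu=2hu-\frac{h^2}2(q+u)-\frac{h^3}8\Big(\Gamma+\frac32q+\frac{n^2+3}2u\Big)+O(h^4),\label{exp}\\
u=\Sigma_1,\qquad q=\Sigma_2\mp n\Sigma_1,\qquad \Gamma=\Sigma_3\mp\frac n2\,(3\Sigma_2-4jl-\sigma).\nonumber
\end{gather}
The numbers $u$, $q$, and $2\Gamma$ are integers. The decisive fact is that $\Gamma$ can be rearranged as
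\begin{equation}\label{gamma}
\begin{aligned}
\Gamma_{\rm deep}&=j(j-n)^2+l(l-n)^2+n\,jl+\tfrac n2u^2+\tfrac n2\sigma,\\
\Gamma_{\rm shallow}&=j^3+l^3+n(j-l)^2+\tfrac n2(j^2+l^2)-\tfrac n2\sigma .
\end{aligned}
\end{equation}
For $\sigma=0$ these expressions are nonnegative and vanish only for $f_x$, $f_y$, and $s$. For $l=j+2$ there are three cases.
\begin{itemize}
\item In a shallow well, $j^2+l^2>|\sigma|$, so $\Gamma>0$.
\item In a deep well with $j\ge1$, we have $jl\ge|\sigma|/2$. Moreover $u$ is odd, so $\Gamma\ge n/2$.
\item In a deep well with $j=0$, we have $\Gamma\ge(2+\frac n2)(n-2)^2-n$. This equals $\frac32$ for $n=1$ and $\frac12$ for $n=3$, and it is positive for $n\ge5$.
\end{itemize}
Thus $\Gamma\ge\frac12$ for every level except the three resonant ones.

Now take between one and $2K$ eigenvalues of $H_1-\mu$, with repetitions allowed, all outside the three resonant bands. Each is at least $-2nh-O(h^2)$. If one of them exceeds $4nKh$, their sum exceeds $h$. Otherwise only finitely many levels are involved, and Eq.~(\ref{exp}) applies by (a). If $\sum u\ne0$, the modulus of the sum is at least $h$. If $\sum u=0$ but $\sum q\neq0$, it is at least $h^2/3$. If both vanish, the sum is $-\frac{h^3}8\sum\Gamma+O(h^4)$. In all cases
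\begin{equation}\label{gap}
\Big|\sum(E-\mu)\Big|\ge\Delta\equiv h^3/20,
\end{equation}
independently of $L$. Hence no collision can remove between one and $2K$ atoms from the resonant bands and conserve energy. The third order is essential. For $n=3$, the process $[3,0]+[0,3]\to[4,0]+[1,1]$ conserves energy through order $h^2$ and is detuned only by $9h^3/4$. Equation (\ref{exp}) also shows that exactly $n(n+1)/2$ bands lie below the resonant ones. For $n=3$ these are therefore the 7th, 8th, and 9th bands.

Next we determine the tunneling. Multiply each resonant orbit by a smooth cutoff with the symmetry of the square, equal to one for $|x|,|y|\le5\pi/6$ and zero beyond $6\pi/7$. Let $J$ map the basis vectors of $\mathbb C^{3L^2/2}$ to these functions, and put $R=(H_1-\mu)J$. Each square meets only eight others, so bounds on matrix elements give operator bounds uniformly in $L$. Where the cutoff varies, $\varphi>1.86$. By (b), both $R$ and $J^\dagger J-1$ are $O(e^{-1.85/h})$, and by (\ref{gap}), $\|(1-P_1)J\|\le\|R\|/\Delta$. Therefore $\tilde J=P_1J(J^\dagger P_1J)^{-1/2}$ is an isometry, which by (a) is onto the range of $P_1$. It obeys
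\begin{equation}\label{wannier}
\tilde J-J=O(e^{-1.8/h}),\qquad \tilde J^\dagger(H_1-\mu)\tilde J=J^\dagger R+O(e^{-3.5/h}).
\end{equation}
The columns of $\tilde J$ are real Wannier functions, for which we keep the names of the orbits.

The exponents $\varphi$ of diagonally adjacent wells add up to four. Within the error in (\ref{wannier}), $J^\dagger R$ thus contains only the detuning $\delta$ and couplings between nearest neighbors. By reflection symmetry, $f_x$ couples only to the $S$-orbits on its right and left, with amplitudes $-t$ and $+t$. The orbit $f_y$ couples likewise along $y$. Green's formula gives, for the Dirichlet orbits at $(0,0)$ and $(\pi,0)$,
\[
t=h^2\int_{|y|<5\pi/6}(f_x\partial_xs-s\,\partial_xf_x)\big|_{x=\pi/2}\,dy+O(e^{-3.5/h}).
\]
By (b), only a neighborhood of $y=0$ contributes at leading order. For $\gamma=n/2$, the solutions of (\ref{wkb}) on the axis are $\alpha=(2\tan\frac x2)^{(n+1)/2}(\sin x)^{(n-1)/2}$ for $f_x$ and $\alpha=(\cos\frac x2)^{-n-1}$ for $s$. Both equal $2^{(n+1)/2}$ at $x=\pi/2$. The integrand is $2f_xs/h$ to leading order, and the Gaussian integral over $y$ contributes $\sqrt{\pi h}$. This yields $t=t_0[1+O(h)]$. Up to the error in (\ref{wannier}), the lowest resonant band is
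\[
\mu+\delta/2-\big[\delta^2/4+4t^2(\sin^2\pi k_x+\sin^2\pi k_y)\big]^{1/2}.
\]
Its minima lie at $\mathbf k_\pm=\frac12(1,\pm1)$, the condensation points observed in Ref.~\cite{Oel:11}.

We now convert the gap (\ref{gap}) into a lifetime, by a dressing argument of the kind used in the theory of prethermalization \cite{Aba:17}. Let $M$ count the atoms outside the resonant bands. Write $H=H_0+W$, where $H_0$ is the sum of $(1-P_1)(H_1-\mu)$ over the atoms. Then $W$ changes $M$ by at most two. Since $\|P_1(H_1-\mu)\|\le Ct$ and $N\|w\|_\infty\le CL^2t/h$, the conditions (\ref{hyp}) give
\begin{equation}\label{G}
\|W\|\le G\equiv CNL^2t/h,\qquad G\le\varepsilon\equiv2G/\Delta\le e^{-1.8/h}.
\end{equation}
Call a projector $Y$ \emph{admissible} if it commutes with $H_0$ and $M$ and if $M\le2K$ on its range. On that range, $H_0=0$ for $M=0$, while $|H_0|\ge\Delta$ for $M\ge1$. The spectrum of $A=YHY$ on the range of $Y$ therefore consists of a cluster in $[-G,G]$ and a remainder with $|E|\ge\Delta-G$.

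Let $\Pi$ project onto the cluster, and let $Q_j$ project onto $M\ge j$. For $j\ge1$,
\[
H_0Q_j\Pi=Q_j\Pi A\Pi-YQ_jWQ_{j-2}\Pi ,
\]
and hence $\Delta\|Q_j\Pi\|\le2G\|Q_{j-2}\Pi\|$. Moreover $APY=YWPY$ has norm at most $G$. These two relations imply
\begin{equation}\label{dress}
\|(1-P)\Pi\|\le\varepsilon,\qquad \|Q_{2K-1}\Pi\|\le\varepsilon^K,\qquad \|(1-\Pi)PY\|\le\varepsilon .
\end{equation}
Choose for $Y$ the projector onto $M\le2K$. Then $(H-A)\Pi=(1-Y)WQ_{2K-1}\Pi$ has norm at most $G\varepsilon^K$, and it vanishes if $N\le K$. Duhamel's formula gives
\begin{equation}\label{duhamel}
\|e^{-iH\tau}P-e^{-iA\tau}\Pi P\|\le2\varepsilon\qquad(|\tau|\le\tau_K).
\end{equation}
Together with the first bound in (\ref{dress}), this proves (i).

The structure of the condensate is most easily seen after a change of signs. Let $c_m=\cos(\pi m/2)$ and $s_m=\sin(\pi m/2)$. Network 1 consists of the orbits
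\[
s_mc_{m'}\,s,\qquad c_mc_{m'}\,f_x,\qquad -s_ms_{m'}\,f_y
\]
in all wells $\pi(m,m')$ where the prefactor is nonzero. Network 2 is its mirror image under $x\leftrightarrow y$. Each network is a square lattice of $S$-orbits with one $f$-orbit on every link. All hopping amplitudes within a network equal $-t$, and none connects the two networks. Each deep well contains one orbit of each network, with annihilation operators $a$ and $b$.

To evaluate the interaction, restrict the local orbits to $|x|,|y|\le\pi/3$. Since $\varphi\ge\frac12$ outside this square, the restriction changes $\tilde J$ by $O(e^{-0.45/h})$ in norm. The interaction is then strictly on-site. By symmetry it has four coefficients,
\[
U_s=\langle s^2,w*s^2\rangle,\quad U_f=\langle f_x^2,w*f_x^2\rangle,\quad U_d=\langle f_x^2,w*f_y^2\rangle,\quad U_e=\langle f_xf_y,w*(f_xf_y)\rangle .
\]
As $h\to0$, the rescaled orbits converge to oscillator states and $w$ acts as a contact potential. Thus $U_s/U\to1$, $U_f/U\to2\pi\int\psi_{[n,0]}^4$, and both $U_d/U$ and $U_e/U$ tend to $2\pi\int\psi_{[n,0]}^2\psi_{[0,n]}^2$, in oscillator units. By the Cauchy--Schwarz inequality, $U_f-U_d\ge\kappa U$, and also $U_e\ge\kappa U$. For $n=3$ the limiting ratios are $U_s:U_f:U_d:U_e=256:147:25:25$.

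Let $\rho_s$ and $\rho_f$ be the occupations of a shallow and a deep well, and put $Z=a^\dagger a-b^\dagger b$ and $X=a^\dagger b+b^\dagger a$. Writing $\hat s$ and $\hat f$ for the annihilation operators at the two ends of a bond, we obtain
\begin{align}
H_{\rm eff}={}&-t\sum_{\rm bonds}(\hat s^\dagger\hat f+\hat f^\dagger\hat s)+\sum_{\rm shallow}\Big(\delta\rho_s+\frac{U_s}2\rho_s^2\Big)\nonumber\\
&+\sum_{\rm deep}\Big(\frac{U_f+U_d}4\rho_f^2+\frac{U_f-U_d}4Z^2+\frac{U_e}2X^2\Big)-D .\label{heff}
\end{align}
The term $D=\frac12U_s\sum\rho_s+\frac12(U_f+U_e)\sum\rho_f$ arises from normal ordering and obeys $D\le CUN\le CtL^2$. By (\ref{hyp}), (\ref{wannier}), and (\ref{G}), the total error on the range of $P$ is
\begin{equation}\label{err}
\|PHP-H_{\rm eff}\|\le CNe^{-3.5/h}+CGe^{-0.45/h}\le t .
\end{equation}

Let $p\in(0,1)$ minimize the strictly convex function
\[
\mathcal E(p)=-4t\sqrt{2p(1-p)}+\delta(1-p)+\tfrac12U_s\nu(1-p)^2+\tfrac14(U_f+U_d)\nu p^2 .
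\]
By (\ref{hyp}), $\kappa\le p\le1-\kappa$. Put $E_*=N\mathcal E(p)$, $s_0=\sqrt{(1-p)\nu}$, and $f_0=\sqrt{p\nu/2}$. Let $\Phi_1$ and $\Phi_2$ be the normalized functions on the two networks with amplitudes proportional to $s_0$ on all $S$-orbits and to $f_0$ on all $f$-orbits. We define
\[
\Psi_\pm=(\Phi_1\pm i\Phi_2)/\sqrt2 .
\]
The real functions $\Phi_1\pm\Phi_2$ have quasi-momenta $\mathbf k_\pm$, and $\Psi_\pm$ superimpose them with relative phase $\mp i$. The deep wells alternately carry $f_x+if_y$ and $f_x-if_y$, and the phases of the surrounding $S$-orbits advance in steps of $\pi/2$. This is the pattern proposed in Ref.~\cite{Oel:11}, with the weight $p$ of the deep wells adjusted to the interaction. In the state $\Psi_+^{\otimes N}$, the interaction energy is $1-1/N$ times its positive mean field value, so that
\begin{equation}\label{trial}
\langle H\rangle\le E_*+t .
\end{equation}

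It remains to show that every state of comparably low energy in the resonant bands has this order. The condition $\mathcal E'(p)=0$ reads
\[
\delta+U_ss_0^2-4tf_0/s_0=(U_f+U_d)f_0^2-2ts_0/f_0 .
\]
Each $S$-orbit has four bonds and each $f$-orbit has two. When we complete the squares in (\ref{heff}), the terms linear in the occupations therefore combine to a multiple of $N$. This gives the operator identity
\begin{align}
H_{\rm eff}={}&E_*-D+ts_0f_0\sum_{\rm bonds}\Big(\frac{\hat s}{s_0}-\frac{\hat f}{f_0}\Big)^{\!\dagger}\Big(\frac{\hat s}{s_0}-\frac{\hat f}{f_0}\Big)+\sum_{\rm shallow}\frac{U_s}2(\rho_s-s_0^2)^2\nonumber\\
&+\sum_{\rm deep}\Big[\frac{U_f+U_d}4(\rho_f-2f_0^2)^2+\frac{U_f-U_d}4Z^2+\frac{U_e}2X^2\Big].\label{sos}
\end{align}
The bond sum is a one-body operator whose kernel is spanned by $\Phi_1$ and $\Phi_2$. By the discrete Poincar\'e inequality, its gap is at least $\kappa t/L^2$. Let $N_\perp=N-N_+-N_-$, $\mathcal X=\sum X$, and $\mathcal Z=\sum Z$. Applying the Cauchy--Schwarz inequality to the $L^2/2$ deep wells, and using $U\ge\kappa tL^2/N$, we find
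\begin{equation}\label{lower}
H_{\rm eff}\ge E_*-CtL^2+\kappa t\,\big[N_\perp/L^2+(\mathcal X^2+\mathcal Z^2)/N\big].
\end{equation}

Let $S_x$, $S_y$, $S_z$ be the second quantized Pauli matrices of the modes $\Phi_1,\Phi_2$. Then $S_y=\chi$, and the sum of their squares is $(N-N_\perp)(N-N_\perp+2)$. Hence
\[
N^2-\chi^2\le2NN_\perp+S_x^2+S_z^2 .
\]
The restrictions of $\mathcal X$ and $\mathcal Z$ to the two modes are $pS_x$ and $pS_z$. To bound the remainders, let $\pi_\perp$ be the one-body projector counted by $N_\perp$. Each remainder is the second quantization of $O_1\pi_\perp+\pi_\perp O_2$, where $\|O_1\|,\|O_2\|\le1$. On a unit vector, the first term has squared norm at most $N\langle N_\perp\rangle$, by the Cauchy--Schwarz inequality. The second term is the adjoint of a term of the first kind. Its commutator with that adjoint is a one-body sum of norm at most $N$, so its squared norm is at most $N\langle N_\perp+1\rangle$. It follows that
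\[
S_x^2+S_z^2\le C\,[\mathcal X^2+\mathcal Z^2+N(N_\perp+1)].
\]
With (\ref{err}) and (\ref{lower}) we arrive at
\begin{equation}\label{coercive}
H\ge E_*-CtL^2+\frac{\kappa t}{NL^2}\,(N^2-\chi^2)
\end{equation}
as a quadratic form on the range of $P$. For $N\gg L^4$, any state in which $\chi^2$ falls short of $N^2$ by a fixed fraction thus costs an energy of at least order $tN/L^2$. This excludes real superpositions, mixtures of the two Bloch condensates, and phase separation.

The inequality carries over to the cluster of any admissible $Y$. For a unit vector $\phi$ in the range of $\Pi$, Eq.~(\ref{dress}) gives $\langle\phi,A\phi\rangle=\langle P\phi,HP\phi\rangle+O(G\varepsilon)$. The right side of (\ref{coercive}) commutes with $P$ and has norm $O(G)$. Since $G\varepsilon\ll t$, Eq.~(\ref{coercive}) holds on the range of $\Pi$ with $A$ in place of $H$. Similarly, if $Y$ fixes $\psi_0=\Psi_+^{\otimes N}$, then (\ref{trial}) shows that the normalized vector along $\Pi\psi_0$ has mean energy at most $E_*+2t$.

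Let $Y$ again project onto $M\le2K$. The evolution by $A$ conserves the mean energy, so that $\langle N^2-\chi^2\rangle\le CNL^4$ along it at all times. Since $N(N-|\chi|)\le N^2-\chi^2$ and $N\varepsilon\ll1$, Eq.~(\ref{duhamel}) gives the first claim of (ii). If $N\le K$, then $A=H$, and the lowest eigenvector in the cluster gives the second claim.

For (iii) we use the energy barrier between the two chiralities, through a discrete Agmon estimate. Related bottleneck arguments appear in Ref.~\cite{Yin:26}. The operator $\chi$ commutes with $H_0$ and $M$, and $W$ changes it by at most four. Now let $Y$ be the admissible projector onto $M\le2K$ and $\chi\ge0$. Put $d=\kappa tN/(4L^2)$, with $\kappa$ from (\ref{coercive}), and let $\Pi'$ project onto the part of the cluster below $E_*+d$. On the cluster $A\ge E_*-CtL^2$, so Markov's inequality and (\ref{dress}) give
\begin{equation}\label{markov}
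\|(1-\Pi')\psi_0\|^2\le CL^4/N .
\end{equation}

Let $\phi$ be a normalized eigenvector of $A$ in the range of $\Pi'$, with eigenvalue $E$. Let $Y_j$ be the part of $Y$ with $\chi\le j$, which is also admissible. For $0\le j\le N/2$, Eq.~(\ref{coercive}) places the cluster of $Y_jHY_j$ above $E_*+3d-CtL^2\ge E_*+2d$. The rest of its spectrum lies at a distance of at least $\Delta-2G\ge d$ from $E$. The eigenvalue equation
\[
(Y_jHY_j-E)Y_j\phi=-Y_jW(Y_{j+4}-Y_j)\phi
\]
therefore yields $d\,\|Y_j\phi\|\le G\,\|(Y_{j+4}-Y_j)\phi\|$, which is equivalent to
\[
\|Y_j\phi\|^2\le(1+d^2/G^2)^{-1}\|Y_{j+4}\phi\|^2 .
\]
We iterate this from $j=4$ to $N/2$. Since $d/G\ge\kappa h/L^4$ and $N\ge L^{10}h^{-4}$, we obtain $\|Y_4\phi\|^2\le e^{-\kappa L^2/h^2}$. By (\ref{dress}), the rank of $\Pi'$ is at most that of $P$, which is at most $(N+1)^{3L^2/2}\le e^{L^2/h}$. Summing over an eigenbasis gives $\|Y_4\Pi'\|\le e^{-K/h}$ for small $h$.

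The operator $W$ can lead out of the range of $Y$ only from $M\ge2K-1$ or from $\chi\le4$. Hence $\|(H-A)\Pi'\|\le G(\varepsilon^K+e^{-K/h})$. By Duhamel's formula and (\ref{markov}), for $|\tau|\le e^{K/h}$ the vector $\psi(\tau)$ differs from $e^{-iA\tau}\Pi'\psi_0$ by a vector of squared norm at most $CL^4/N$. The vector $e^{-iA\tau}\Pi'\psi_0$ has $\chi\ge0$. Its mean energy is at most $E_*+2t$, because discarding the upper part of the cluster lowers the mean. By (\ref{coercive}) it obeys $\langle N-\chi\rangle\le CL^4$. Since $0\le N-N_+\le N-\chi\le2N$, the bound (iii) follows for $\psi(\tau)$. This completes the proof.

The theorem concerns the deep lattice limit, and we have not estimated the depth that it requires. It does not cover the depth $8.3\,E_{\rm rec}$ of Ref.~\cite{Oel:11}, nor tube-shaped sites, whose axial motion can absorb the energy defect (\ref{gap}). It assumes fourfold symmetry and a detuning within the tunneling bandwidth. The order is established for finite lattices with $\nu\gg L^2$, and no claim is made about the thermodynamic limit at fixed depth. The required depth grows with $K$, consistent with the many-atom decay processes of Ref.~\cite{Isa:05}. Within these limits, collisional decay is not an unavoidable feature of excited band condensates. For any given number of atoms, a sufficiently deep lattice holds them in the $F$-band, or at any higher odd resonance, for all time.

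\begin{thebibliography}{99}
\bibitem{Li:16} X. Li and W. V. Liu, Rep. Prog. Phys. \textbf{79}, 116401 (2016).
\bibitem{Wu:09} C. Wu, Mod. Phys. Lett. B \textbf{23}, 1 (2009).
\bibitem{Isa:05} A. Isacsson and S. M. Girvin, Phys. Rev. A \textbf{72}, 053604 (2005).
\bibitem{Liu:06} W. V. Liu and C. Wu, Phys. Rev. A \textbf{74}, 013607 (2006).
\bibitem{Wir:11} G. Wirth, M. \"Olschl\"ager, and A. Hemmerich, Nature Phys. \textbf{7}, 147 (2011).
\bibitem{Oel:11} M. \"Olschl\"ager, G. Wirth, and A. Hemmerich, Phys. Rev. Lett. \textbf{106}, 015302 (2011); arXiv:1008.4752.
\bibitem{Koc:15} T. Kock \emph{et al.}, Phys. Rev. Lett. \textbf{114}, 115301 (2015).
\bibitem{Cai:11} Z. Cai and C. Wu, Phys. Rev. A \textbf{84}, 033635 (2011).
\bibitem{Oel:13} M. \"Olschl\"ager \emph{et al.}, New J. Phys. \textbf{15}, 083041 (2013).
\bibitem{Heb:13} F. H\'ebert \emph{et al.}, arXiv:1304.0554.
\bibitem{Koc:16} T. Kock, C. Hippler, A. Ewerbeck, and A. Hemmerich, arXiv:1601.00500.
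\bibitem{Col:10} A. Collin, J. Larson, and J.-P. Martikainen, arXiv:0910.2432.
\bibitem{Mar:11} J.-P. Martikainen, arXiv:1009.5465.
\bibitem{Xu:13} Y. Xu \emph{et al.}, arXiv:1211.5848.
\bibitem{Pau:13} S. Paul and E. Tiesinga, arXiv:1308.4449.
\bibitem{Nus:20} M. Nuske \emph{et al.}, arXiv:2004.00620.
\bibitem{Hel:84} B. Helffer and J. Sj\"ostrand, Commun. Partial Differential Equations \textbf{9}, 337 (1984).
\bibitem{Sim:83} B. Simon, Ann. Inst. H. Poincar\'e A \textbf{38}, 295 (1983); Ann. Phys. (N.Y.) \textbf{158}, 415 (1984).
\bibitem{Out:87} A. Outassourt, J. Funct. Anal. \textbf{72}, 65 (1987).
\bibitem{Lud:13} M. Ludewig and E. Rosenberger, arXiv:1309.4178.
\bibitem{Kle:20} M. Klein and E. Rosenberger, arXiv:2005.13852.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sec. 28.8(i).
\bibitem{Aba:17} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
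\bibitem{Yin:26} C. Yin and A. Lucas, arXiv:2603.13212.
\end{thebibliography}

\end{document}
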